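\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Ngklt}{\operatorname{Ngklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Contracting non-positive faces of generalized pairs}
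\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef $\Qq$-divisor on a projective generalized log canonical pair whose log canonical divisor is non-positive on the face cut out by $L$. We give a necessary and sufficient numerical condition for $L$ to define a contraction onto an algebraic space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$ throughout.

Let $(X,\Delta,\Mm)$ be a projective generalized log canonical (glc) pair and $L$ a nef $\Qq$-Cartier $\Qq$-divisor on $X$. It cuts out a face
$$F_L:=\NE(X)\cap L^\perp$$
of the cone of curves. If $K_X+\Delta+\Mm_X$ is negative on $F_L\setminus\{0\}$, then $L$ is semi-ample and so $F_L$ can be contracted. This is the contraction theorem of Xie \cite{Xie22}, which completes that of Hacon and Liu \cite{HL21}. Xie proves more generally that $L$ is semi-ample when $L-(K_X+\Delta+\Mm_X)$ is nef and log big, and raises the problem of locating the point at which such statements break down.

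The next case is that of a face on which $K_X+\Delta+\Mm_X$ is only \emph{non-positive}. It includes the abundance problem, where $L=K_X+\Delta+\Mm_X$, as well as flopping contractions, anti-canonical models, and all nef divisors on log Calabi--Yau pairs. The known results ask for semi-ampleness and need further assumptions. Kawamata's theorem \cite{Kaw85} and its version for generalized klt (gklt) pairs \cite{Cha22} assume that $L-(K_X+\Delta+\Mm_X)$ is nef and abundant. The theorems of \cite{FG14,HX16} treat $L=K_X+\Delta$ for usual pairs. The recent preprint \cite{OAI26} proves numerical semi-ampleness of a nef divisor $K_X+\Delta+M$ when $(X,\Delta)$ is klt, $K_X+\Delta$ is pseudo-effective and $M$ is nef. In the log canonical case, however, a non-positive face may have a contraction whose target is not projective, and it may have no contraction at all even though $L$ is abundant on every stratum (Example \ref{ex}). So the existence of the contraction is a different question from semi-ampleness.

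In this paper we answer that question. Following Keel \cite{Kee99}, we say that $L$ is \emph{endowed with a map} (EWM) if some morphism $f:X\to Z$ to a proper algebraic space satisfies $\dim f(V)=\nu(L|_V)$ for every subvariety $V\subset X$. Here $\nu$ is the numerical dimension. Such an $f$ contracts exactly the curves with class in $F_L$. We say that $L$ is \emph{numerically abundant} on $V$ if a very general point of $V$ lies on a subvariety of $V$ of dimension $\dim V-\nu(L|_V)$ on which $L$ is numerically trivial. Finally, the \emph{$L$-classes} of a closed subset $S\subset X$ are the classes of points of $S$ that can be joined by chains of $L$-trivial curves in $S$. We say that they are \emph{bounded} if $L$ is numerically trivial on the Zariski closure of each of them.

\begin{thm}[Contraction theorem for non-positive faces]\label{thm: main}
Let $(X,\Delta,\Mm)$ be a projective glc $\Qq$-pair and $L$ a nef $\Qq$-Cartier $\Qq$-divisor such that $K_X+\Delta+\Mm_X$ is non-positive on $F_L$. Then $L$ is EWM if and only if
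\begin{enumerate}[label=\textup{(\roman*)}]
\item $L$ is numerically abundant on $X$ and on every glc center, and
\item the $L$-classes of the non-gklt locus $\Ngklt(X,\Delta,\Mm)$ are bounded.
\end{enumerate}
\end{thm}

The assumption on $F_L$ holds whenever $L-(K_X+\Delta+\Mm_X)$ is nef. In particular the theorem decides when a glc minimal model has a canonical model among algebraic spaces. Conditions (i) and (ii) concern only the $L$-trivial curves on finitely many subvarieties, so the theorem says that there is no infinitesimal obstruction to contracting. As far as we know it is new also for $\Mm=0$.

The main step is the following.

\begin{thm}\label{thm: keel}
Let $(X,\Delta,\Mm)$ and $L$ be as in Theorem \ref{thm: main}, and assume that $L$ is numerically abundant on $X$ (for instance, big). Then $L$ is EWM if and only if its restriction to $\Ngklt(X,\Delta,\Mm)$, with the reduced structure, is EWM.
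\end{thm}

In positive characteristic Keel proved that any nef line bundle is EWM once its restriction to its reduced exceptional locus is. He also showed that this fails in characteristic zero \cite{Kee99}. Theorem \ref{thm: keel} restores the principle on the non-positive side of the cone of curves. For example, a big $L$ as above is EWM whenever the non-gklt locus has dimension at most one or $L$ is numerically trivial on it.

When there are no glc centers, the contraction is projective. We obtain a form of Kawamata's theorem in which no divisor $aL-(K_X+\Delta+\Mm_X)$ is assumed to be nef or abundant.

\begin{thm}\label{thm: klt}
Let $(X,\Delta,\Mm)$ and $L$ be as in Theorem \ref{thm: main}. If $(X,\Delta,\Mm)$ is gklt and $\kappa(L)=\nu(L)$, then $L$ is semi-ample.
\end{thm}

Given (i), condition (ii) can fail for only one reason.

\begin{thm}\label{thm: no link}
Let $(X,\Delta,\Mm)$ and $L$ be as in Theorem \ref{thm: main}, and assume \textup{(i)}. If no glc center is covered by rational curves $C$ with $L\cdot C=(K_X+\Delta+\Mm_X)\cdot C=0$, then $L$ is EWM.
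\end{thm}

Such families of curves are excluded by the log bigness assumed in \cite{Xie22}. Note that abundance is a conclusion there, while for us (i) is a condition. It cannot be dropped, by Example \ref{ex}(1). We treat only rational coefficients and varieties projective over a point.

\vspace{.5em}
\noindent\textit{Sketch of the proof of Theorem \ref{thm: main}:}
We move $-(K_X+\Delta+\Mm_X)$ into the nef part. The result is a Calabi--Yau structure $(X,\Delta,\Nn)$ in which $\Nn$ need not be nef, but is non-negative on $F_L$. We call it an $L$-pair. It behaves like a crepant log structure over a base that has not yet been constructed, and it becomes one over every contraction of $L$-trivial curves. We work with $L$-pairs by induction on the dimension.

On a gdlt model, $L$ is EWM on each component of $S=\lf\Delta\rf$ by induction. Condition (ii) makes Koll\'ar's gluing relation finite, so $L|_S$ is EWM. It remains to extend the map from $S$ to $X$. We cannot lift sections, because $L$ may be non-torsion on the fibers.

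If $L$ is big, an $L$-trivial MMP leads to a model on which $aL-S$ is ample. There a vanishing theorem extends the map to all thickenings of $S$, and Artin's theorem on formal modifications extends it to the whole variety. If $L$ is not big, an $L$-trivial MMP leads to a Mori fiber space or to a $K$-trivial fibration, and we show that the base is again an $L$-pair. As $\Nn$ is not nef, this does not follow directly from the canonical bundle formula. We approximate $\Nn$ by nef $\bb$-divisors modulo $L$, and we control the discriminants uniformly over all valuations.

The gluing step follows \cite{Kol13,LX22,Xie22}. The division into Mori and $K$-trivial fibrations comes from Filipazzi's proof of the canonical bundle formula \cite{Fil20}. Extending a contraction from a boundary divisor by a blowing-down theorem is a technique of the K\"ahler MMP, see for instance \cite{DH20}.

\vspace{.5em}
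Neither condition in Theorem \ref{thm: main} can be omitted, and algebraic spaces are needed, even if $X$ is smooth and $\Mm=0$. The first two examples below are classical. The third places the non-normal surface of \cite[Example 4.15]{LX22}, also discussed in \cite{Xie22}, inside a threefold.

\begin{ex}\label{ex}\leavevmode
\begin{enumerate}
\item Blow up nine very general points of a smooth plane cubic, and let $\Delta=L=C$ be its strict transform. Then $K_X+\Delta\sim0$, and $C$ is the only $L$-trivial curve. So (ii) holds and (i) fails.

\item Let $\Sigma$ be the blow-up of ten very general points of a nodal plane cubic, $C$ the strict transform of the cubic, and $\ell$ the pullback of a line. Then $(\Sigma,C)$ is lc, $K_\Sigma+C\sim 0$, and $H=\ell+3C$ is nef and big. The only $H$-trivial curve is $C$, and $H$ is EWM. Since $\Pic(\Sigma)\to\Pic(C)$ is injective, the target of the contraction has no non-trivial line bundle.

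\item Let $\pi:X=\Pp_\Sigma(\Oo\oplus\Oo(H))\to\Sigma$, with tautological class $\xi$. Put $\Delta=\pi^*C$ and $L=\xi+\pi^*H$. Then $L$ is nef and big, and $L-(K_X+\Delta)\sim3\xi$ is nef. The lc centers are $\Delta$ and its double curve. The normalization of $\Delta$ is $\Pp^1\times\Pp^1$, where $L$ becomes the pullback of a point by the second projection. So (i) holds. To recover $\Delta$ one identifies $(0,t)$ with $(\infty,\lambda t)$, where $\lambda\in\Cc^*\simeq\Pic^0(C)$ corresponds to $H|_C$ and has infinite order. A general $L$-class of $\Delta$ is therefore Zariski dense in $\Delta$. So (ii) fails, and no morphism contracts exactly the $L$-trivial curves.
\end{enumerate}
\end{ex}

\section{Preliminaries}

We use the standard results on the klt MMP \cite{KM98,BCHM10}. All divisors and $\bb$-divisors have rational coefficients, and all algebraic spaces are of finite type over $\Cc$. Pullbacks of $L$, and divisors to which $L$ descends, are often again denoted by $L$.

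\subsection{Nef divisors and their maps}

The definitions in the introduction apply to a nef $\Qq$-line bundle $L$ on any reduced projective scheme $X$, and they depend only on its numerical class. If $L$ is EWM, then by Stein factorization we can choose the map $f:X\to Z$ with $f_*\Oo_X=\Oo_Z$. Its fibers are the $L$-classes, so it is unique by the rigidity lemma. We call it the \emph{$L$-contraction}.

\begin{lem}\label{lem: functorial}
Let $g:X'\to X$ be a morphism of reduced projective schemes and $L$ a nef $\Qq$-line bundle on $X$.
\begin{enumerate}
\item If $L$ is EWM, or has bounded classes, then the same holds for $g^*L$. If $g$ is a surjection of varieties and $L$ is numerically abundant, then so is $g^*L$.
\item Let $g$ be surjective and $X$ semi-normal. Then a morphism from $X'$ to a proper algebraic space that is constant on the fibers of $g$ factors through $X$. In particular, if $g$ has connected fibers and $g^*L$ is EWM, then $L$ is EWM.
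\item Let $g$ be surjective and $X$ a normal variety. If $g^*L$ is EWM, then $L$ is EWM.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the equality $\nu(g^*L|_V)=\nu(L|_{g(V)})$ and the fact that $g$ maps each $g^*L$-class into an $L$-class.

(2) Let $Z$ be the target. The reduced image of $X'$ in $X\times Z$ is finite and bijective over $X$, hence isomorphic to $X$. This is the graph of the required morphism.

(3) By (1) we may assume that $X'$ is a normal variety, by (2) that $g$ is finite, and by (1) again that $g$ is Galois with group $G$. Then $G$ acts on the target $Z'$ of the $g^*L$-contraction, and $X=X'/G\to Z'/G$ is the required map.
\end{proof}

Recall that $L$ is \emph{abundant} if $\kappa(L)=\nu(L)$. By \cite[Proposition 2.1]{Kaw85}, on a normal variety $X$ this means that there are a resolution $\mu:\tilde X\to X$, a contraction $h:\tilde X\to T$ and a nef and big divisor $D$ on $T$ with $\mu^*L\sim_\Qq h^*D$. In this case $L$ is numerically abundant, and $h$ is a model of the nef reduction of $L$, which is almost holomorphic on $X$ \cite{BCE02}.

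\begin{lem}\label{lem: abundant}
On a normal projective variety $X$ with rational singularities, a nef and numerically abundant $L$ is numerically equivalent to an abundant divisor.
\end{lem}
\begin{proof}
The nef reduction contracts every $L$-trivial curve through a very general point, so its base has dimension at most $\nu(L)$. By \cite[Lemma 3.1]{LP20} it has a model $h:\tilde X\to T$ with $\mu^*L\equiv h^*D$ for a $\Qq$-divisor $D$. Then $D$ is nef and $\nu(D)=\nu(L)\geq\dim T$, so $D$ is big. Since $X$ has rational singularities, the numerically trivial divisor $h^*D-\mu^*L$ descends to $X$ up to $\Qq$-linear equivalence.
\end{proof}

\subsection{Generalized pairs and crepant log structures}

For generalized pairs \cite{BZ16} we use the conventions of \cite[Section 2]{Xie22}. Log discrepancies are extended homogeneously to valuations $w=c\ord_E$ with $c\in\Qq_{>0}$. For a smooth variety $W$ we write $A_W$ for the log discrepancy of $(W,0)$. For every divisor $\Theta$ on $W$ there is a constant $C$ with $|w(\Theta)|\le CA_W(w)$ for all $w$.

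A glc pair has a crepant $\Qq$-factorial gdlt modification, whose underlying variety is klt. The glc centers of a gdlt pair $(X,\Delta,\Mm)$ are the components of the intersections of components of $\lf\Delta\rf$. Each center $V$ is normal, and adjunction gives a gdlt pair on $V$ whose glc centers are those of $X$ properly contained in $V$. See \cite{BZ16,HL22}.

A \emph{glc crepant log structure} is a contraction $f:X\to Y$ of normal quasi-projective varieties together with a glc pair $(X,\Delta,\Mm)/Y$ such that $K_X+\Delta+\Mm_X\sim_{\Qq,Y}0$. Its \emph{centers} are $Y$ and the images of the glc centers of $(X,\Delta,\Mm)$. We let $S_dY$ be the union of the centers of dimension $d$ with the smaller centers removed. This is the \emph{glc stratification}. We need the following three known results.

\begin{thm}[{\cite[Lemmas 3.17, 3.19 and Section 4]{LX22}}]\label{thm: strata}
Let $f:(X,\Delta,\Mm)\to Y$ be a glc crepant log structure.
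\begin{enumerate}
\item An intersection of centers is a union of centers, and each center is unibranch away from the smaller ones.
\item The glc stratification satisfies Koll\'ar's conditions \textup{(HN)} and \textup{(HSN)} \cite[Chapter 9]{Kol13}. In particular each $S_dY$ is normal and, taking $f$ to be the identity, $\Ngklt(X,\Delta,\Mm)$ is semi-normal.
\item Let $(X,\Delta,\Mm)$ be gdlt, $V$ a glc center, and $V\to Y_V\xrightarrow{\pi}Y$ the Stein factorization. Then $V\to Y_V$ is a gdlt crepant log structure, $\pi$ maps centers to centers, and each irreducible component of the preimage of a center is a center.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FS20}, \cite{Bir20}}]\label{thm: connected}
Let $f:(X,\Delta,\Mm)\to Y$ be a glc crepant log structure, and suppose that a fiber of $\Ngklt(X,\Delta,\Mm)\to Y$ is disconnected. Then, after an \'etale base change, the pair is crepant birational to a standard $\Pp^1$-link. In particular some glc center dominates $Y$. Moreover $X$ is covered by $f$-contracted rational curves that meet $\Ngklt(X,\Delta,\Mm)$ and on whose strict transforms $\Mm$ has degree zero.
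\end{thm}

Now let $f:X\to Y$ be a contraction of normal projective varieties, and let $U$ be either $Y$ or a point. Let $(X,\Delta,\Mm)/U$ be a generalized sub-pair with log discrepancy function $A$. Assume that it is a glc pair over the generic point of $Y$ and that $K_X+\Delta+\Mm_X\sim_\Qq f^*D$. For a prime divisor $P$ over $Y$ and a birational model $q:Y'\to Y$ put
\begin{equation}\label{eq: cbf}
\begin{gathered}
a(P)=\min\{A(w)\mid w|_{\Cc(Y)}=\ord_P\},\\
B_{Y'}=\sum_{P\subset Y'}(1-a(P))P,\qquad \Mm^Y_{Y'}=q^*D-K_{Y'}-B_{Y'}.
\end{gathered}
\end{equation}

\begin{thm}[{\cite{Fil20}, \cite[Theorem 2.20]{FS20}, \cite{JLX22}}]\label{thm: cbf}
The moduli $\bb$-divisor $\Mm^Y$ descends to a birational model of $Y$ and is nef over $U$.
\end{thm}

If $(X,\Delta,\Mm)$ is a glc pair, it follows from \eqref{eq: cbf} that $(Y,B_Y,\Mm^Y)/U$ is a glc pair. Its glc centers are the images of the glc centers of $X$ that do not dominate $Y$.

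\subsection{$L$-pairs}

\begin{defn}
Let $L$ be a nef $\Qq$-Cartier divisor on a normal projective variety $X$. A $\Qq$-Cartier divisor is \emph{$L$-nef} if it is non-negative on $F_L$. A $\bb$-divisor $\Nn$ is \emph{$L$-nef} if it descends to an $L$-nef divisor on some birational model over $X$. An \emph{$L$-pair} is a glc pair $(X,\Delta,\Nn)/X$ such that $\Nn$ is $L$-nef and $K_X+\Delta+\Nn_X\sim_\Qq0$.
\end{defn}

We use two elementary facts about this notion.
\begin{itemize}
\item If $N$ is $L$-nef and $H$ is ample, then $N+H+aL$ is ample for $a\gg0$, by Kleiman's criterion.
\item $L$-nefness is preserved by any pullback. It can be checked after a surjective pullback, since the pushforward on $\NE$ is then surjective \cite[Corollary 3.22]{FL17}.
\end{itemize}

In the situation of Theorem \ref{thm: main} put
\begin{equation}\label{eq: N}
\Nn=\Mm-\overline{K_X+\Delta+\Mm_X}.
\end{equation}
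Then $(X,\Delta,\Nn)$ is an $L$-pair with the same log discrepancies as $(X,\Delta,\Mm)$.

A gdlt modification of an $L$-pair is an $L$-pair, and so is a glc center of a gdlt $L$-pair. If a contraction $X\to Y$ contracts only $L$-trivial curves, then $\Nn$ is nef over $Y$, so $(X,\Delta,\Nn)\to Y$ is a glc crepant log structure. If $Y$ is only an algebraic space, this holds over each connected affine \'etale chart of $Y$.

\begin{lem}\label{lem: transfer}
Let $(X,\Delta,\Nn)$ be an $L$-pair such that $L$ is EWM on $\Ngklt(X,\Delta,\Nn)$. Let $g:X\to Y$ be a contraction to a projective variety to which $L$ descends. If no glc center dominates $Y$, then $L$ is EWM on $\Ngklt(Y,B_Y,\Nn^Y)$.

In particular, an $L$-trivial step of a klt MMP takes $(X,\Delta,\Nn)$ to a crepant $L$-pair on whose non-gklt locus $L$ is EWM.
\end{lem}
\begin{proof}
The map between the non-gklt loci is surjective. It has connected fibers by Theorem \ref{thm: connected}, and its target is semi-normal. So Lemma \ref{lem: functorial}(2) applies.

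If $g$ is birational, the pair on $Y$ is $(Y,g_*\Delta,\Nn)$. It is a crepant $L$-pair because $K_X+\Delta+\Nn_X\sim_\Qq0$. For a flip, apply this to the flipping contraction and then pull back by Lemma \ref{lem: functorial}(1).
\end{proof}

\section{Extending contractions from the non-gklt locus}

The goal of this section is Theorem \ref{thm: extension}, which is Theorem \ref{thm: keel} for $L$-pairs.

\begin{lem}\label{lem: mmp}
Let $(X,\Gamma)$ be a projective $\Qq$-factorial klt pair and $L$ a nef and abundant Cartier divisor. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K_X+\Gamma+aL$ is not pseudo-effective for any $a\geq0$, or
\item $\kappa(K_X+\Gamma+aL)=\kappa_\sigma(K_X+\Gamma+aL)\geq0$ for all integers $a\gg0$.
\end{enumerate}
Then there are a sequence $X\dashrightarrow X'$ of $L$-trivial steps of a $(K_X+\Gamma)$-MMP and a contraction $g:X'\to Y$ such that $L$ descends to $Y$. In case \textup{(a)}, $g$ is a Mori fiber space for $K_{X'}+\Gamma'$. In case \textup{(b)}, $K_{X'}+\Gamma'+aL$ is $\Qq$-linearly equivalent to the pullback of an ample divisor for $a\gg0$.
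\end{lem}
\begin{proof}
On a resolution, any positive multiple of $L$ is $\Qq$-linearly equivalent to a semi-ample divisor plus an arbitrarily small multiple of a fixed effective divisor. So for each integer $a\geq0$ there is a klt boundary $\Gamma_a\sim_\Qq\Gamma+aL$.

Let $n=\dim X$, take $a\geq2n+1$ large, and run a $(K_X+\Gamma_a)$-MMP with scaling of an ample divisor. As $L$ is nef, a $(K_X+\Gamma_a)$-negative extremal ray is $(K_X+\Gamma)$-negative. It is therefore spanned by a curve $C$ with $(K_X+\Gamma)\cdot C\geq-2n$, which forces $L\cdot C=0$. Thus every step is $L$-trivial, and $L$ stays nef and Cartier.

In case (a) the program ends with an $L$-trivial Mori fiber space \cite{BCHM10}. In case (b) it ends with a good minimal model \cite[Theorem 4.3]{GL13}, and we let $g$ be the contraction defined by $K_{X'}+\Gamma'_a$. The same bound on extremal rays shows that $K_{X'}+\Gamma'_{a-1}$ is nef. It is klt and abundant, hence semi-ample \cite{Kaw85}. Since $L$ is nef too, $K_{X'}+\Gamma'_{a-1}$ is trivial on the fibers of $g$. So it descends to $Y$, and so does $L$.
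\end{proof}

\subsection{The birational case}

We use Artin's theorem \cite[Theorem 6.2]{Art70} in the following form. Let $D$ be an effective Cartier divisor on a variety $Y$, and let $f:D\to Z$ be a proper morphism to an algebraic space with $f_*\Oo_D=\Oo_Z$. Assume that $\Oo_D(-D)$ is $f$-ample and that $f_*\Oo_{jD}\to f_*\Oo_D$ is surjective for all $j\geq1$. Then there is a proper birational morphism from $Y$ to an algebraic space that is an isomorphism outside $D$ and restricts set-theoretically to $f$ on $D$.

\begin{prop}\label{prop: blow down}
Let $(Y,\Gamma)$ be a projective klt pair, $L$ a nef $\Qq$-Cartier divisor and $S$ a reduced $\Qq$-Cartier divisor. Assume that, for some positive rational numbers $b$ and $b'$,
$$K_Y+\Gamma\sim_\Qq bL-\tfrac12S\qquad\text{and}\qquad H:=b'L-S\ \text{ is ample}.$$
If $L|_S$ is EWM, then $L$ is EWM.
\end{prop}
\begin{proof}
If $S=0$ then $L$ is ample. Otherwise let $f:S\to Z$ be the $L$-contraction. For $k\geq1$ consider the coherent $\Oo_S$-module $\mathcal G_k=\Oo_Y(-kS)/\Oo_Y(-(k+1)S)$.

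\smallskip
\noindent\textit{Step 1. We show that $R^1f_*\mathcal G_k=0$ for all $k\geq1$.}

Let $p:W\to Y$ be a log resolution of $(Y,\Gamma+S)$ that carries a $p$-ample exceptional divisor, and write $K_W+\Gamma_W=p^*(K_Y+\Gamma)$. Choose a small divisor $E\geq0$ supported on $\Exc(p)\cup p^{-1}(S)$ such that $\frac12p^*H-E$ is ample and all coefficients of $\Gamma_W+E$ are less than $1$. For $c\in\Qq$ put
$$B_c=\Gamma_W+E+c\,p^*S.$$
After perturbing $E$, we may assume that for each $c$ at most one component of $p^*S$ has an integral coefficient in $B_c$. For $c\geq1$ we have
\begin{equation}\label{eq: vanishing}
-\lf B_c\rf\sim_\Qq K_W+\{B_c\}+H_c+t_c\,p^*L,
\end{equation}
where $H_c=(c-\frac12)p^*H-E$ is ample and $t_c\in\Qq$. So $R^1p_*\Oo_W(-\lf B_c\rf)=0$ by Kawamata--Viehweg vanishing.

For an integer $k$ we have $p_*\lf B_k\rf=kS$ and $\lf B_k\rf\leq\lceil kp^*S\rceil$. Hence $p_*\Oo_W(-\lf B_k\rf)=\Oo_Y(-kS)$, and therefore
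$$\mathcal G_k=p_*\mathcal Q_k,\qquad\text{where }\ \mathcal Q_k=\Oo_W(-\lf B_k\rf)/\Oo_W(-\lf B_{k+1}\rf).$$

As $c$ increases through $(k,k+1]$, the divisor $\lf B_c\rf$ grows by one component $G$ of $p^*S$ at a time. So $\mathcal Q_k$ has a finite filtration with quotients $\Oo_G(G-\lf B_c\rf)$, where $G\not\subset\Supp\{B_c\}$. By \eqref{eq: vanishing},
$$(G-\lf B_c\rf)|_G\sim_\Qq K_G+\{B_c\}|_G+(H_c+t_cp^*L)|_G.$$
The last term is ample over $Z$, because $L$ is numerically trivial over $Z$. Kawamata--Viehweg vanishing, applied \'etale locally on $Z$, shows that these quotients have no higher direct images on $Z$. Thus $R^1(f\circ p)_*\mathcal Q_k=0$, where $\mathcal Q_k$ is viewed as an abelian sheaf on the \'etale site of $p^{-1}(S)$. By the Leray spectral sequence, $R^1f_*\mathcal G_k$ injects into this sheaf.

\smallskip
\noindent\textit{Step 2. We extend $f$ to $Y$.}

Let $\mathcal A_k=f_*(\Oo_Y/\Oo_Y(-kS))$, a sheaf of $\Cc$-algebras on the \'etale site of $Z$. Then $\mathcal A_1=\Oo_Z$. By Step 1 the map $\mathcal A_{k+1}\to\mathcal A_k$ is surjective, and its kernel is the coherent $\Oo_Z$-module $f_*\mathcal G_k$, an ideal of square zero. A square zero extension of an algebraic space by a coherent sheaf is an algebraic space. So $Z_k=(Z,\mathcal A_k)$ is a nilpotent thickening of $Z$, and $f$ extends to a proper morphism $f_k:kS\to Z_k$ with $f_{k*}\Oo_{kS}=\Oo_{Z_k}$.

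Choose $m$ such that $mS$ is Cartier. Since $-S\equiv H$ over $Z$, the sheaf $\Oo_{mS}(-mS)$ is $f_m$-ample. The maps $\mathcal A_{jm}\to\mathcal A_m$ are surjective. Artin's theorem now gives a proper birational morphism $\varphi:Y\to Y_0$ that contracts $S$ along $f$ and is an isomorphism elsewhere. The space $Y_0$ is proper, since $Y$ is proper and $\varphi$ is proper and surjective.

If a subvariety $V$ lies in $S$, then $\dim\varphi(V)=\dim f(V)=\nu(L|_V)$. Otherwise $b'L|_V=H|_V+S|_V$ is big, and $\dim\varphi(V)=\dim V$. So $L$ is EWM.
\end{proof}

\subsection{The case of fiber type}

\begin{prop}\label{prop: base}
Let $(X,\Delta,\Nn)$ be an $L$-pair with $X$ $\Qq$-factorial and klt. Let $g:X\to Y$ be a contraction to a projective variety of smaller dimension, such that $L$ descends to $Y$ and no glc center dominates $Y$. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
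\item $g$ is a Mori fiber space for $K_X$, or
\item $K_X\sim_{\Qq,Y}0$.
\end{enumerate}
Then $(Y,B_Y,\Nn^Y)$ is an $L$-pair.
\end{prop}
\begin{proof}
Changing $\Nn$ in its $\Qq$-linear equivalence class, we may assume that $K_X+\Delta+\Nn_X=0$. By Theorem \ref{thm: cbf} with $U=Y$ and $D=0$, the $\bb$-divisor $\Nn^Y$ descends to a smooth projective model $Y'$ of $Y$, and $(Y,B_Y,\Nn^Y)/Y$ is glc with $K_Y+B_Y+\Nn^Y_Y=0$. It remains to prove that $\Nn^Y_{Y'}$ is $L$-nef.

Fix a log resolution $p:W\to X$ of $(X,\Delta)$ to which $\Nn$ descends, and write $K_W+\Delta_W+\Nn_W=0$. Let $A$ be the log discrepancy function of $(X,\Delta,\Nn)$, and define $a(P)$ by \eqref{eq: cbf}.

\smallskip
\noindent\textit{Case (a), Step 1. We approximate by generalized pairs with nef part nef over a point.}

Let $H$ be ample on $W$. Then $p_*H$ is big, hence $g$-ample. So $cK_X+p_*H\sim_\Qq g^*R$ for some rational $c>0$ and some $\Qq$-Cartier divisor $R$ on $Y$. For a small rational $\eta>0$ put
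$$\Delta_\eta=(1-c\eta)\Delta,\qquad \Nn_\eta=(1-c\eta)\Nn+\eta\overline H+m_\eta\overline L,$$
where the integer $m_\eta$ is so large that $\Nn_\eta$ is nef. Then
$$K_X+\Delta_\eta+\Nn_{\eta,X}\sim_\Qq g^*(\eta R+m_\eta L).$$
The crepant boundary of $(X,\Delta_\eta,\Nn_\eta)$ on $W$ is $\Delta_W+\eta\Theta$, where
$$\Theta=c\,(p^*K_X-K_W-\Delta_W)+p^*p_*H-H.$$
This divisor is independent of $\eta$ and $m_\eta$, and it is supported on $\Exc(p)\cup p^{-1}_*\Delta$. For small $\eta$ the new pair is thus gklt over the generic point of $Y$.

Let $A_\eta$ be its log discrepancy function. Define $a_\eta$, $B_{\eta,Y'}$ and the moduli $\bb$-divisor $\Pb_\eta$ by \eqref{eq: cbf}. By Theorem \ref{thm: cbf} with $U$ a point, $\Pb_\eta$ is nef. Its trace on $Y'$ is
\begin{equation}\label{eq: trace}
\Pb_{\eta,Y'}=\Nn^Y_{Y'}+m_\eta L+\eta R+(B_{Y'}-B_{\eta,Y'}).
\end{equation}

\smallskip
\noindent\textit{Step 2. We show that $\Pb_\eta$ nearly descends to $Y'$.}

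The constants $C_i$ below are independent of $\eta$ and of the valuations involved. Let $G\geq0$ be a Cartier divisor on $Y$ that contains the images of all glc centers. The snc divisor $\Delta_W-p^*g^*G$ has coefficients less than $1$, so $A_W(w)\leq C_1(A(w)+w(g^*G))$ for all $w$. Hence
$$|A_\eta(w)-A(w)|=\eta|w(\Theta)|\leq C_2\,\eta\,(A(w)+w(g^*G)).$$
Assume $C_2\eta<1$, and take minima over all $w$ that restrict to $\ord_P$. For every prime divisor $P$ over $Y$ we get
\begin{equation}\label{eq: estimate}
|a_\eta(P)-a(P)|\leq C_2\,\eta\,(a(P)+\ord_PG)\leq C_3\,\eta\,A_{Y'}(P).
\end{equation}
The second inequality uses $a(P)=A_{Y'}(P)-\ord_PB_{Y'}$, which holds because $\Nn^Y$ descends to $Y'$.

Over a fixed dense open subset of $Y$, the pair $(W,\Exc(p)\cup p^{-1}_*\Delta)$ is relatively snc. Prime divisors of $Y'$ that meet this subset have $a_\eta(P)=a(P)=1$. So $B_{Y'}-B_{\eta,Y'}$ is supported on a fixed divisor, and by \eqref{eq: estimate} its coefficients are at most $C_3\eta$ in absolute value.

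By \eqref{eq: cbf}, the coefficient of $\overline{\Pb_{\eta,Y'}}-\Pb_\eta$ along $P$ is
\begin{align*}
A_{Y'}(P)-\ord_PB_{\eta,Y'}-a_\eta(P)&=a(P)-a_\eta(P)+\ord_P(B_{Y'}-B_{\eta,Y'})\\
&\leq C_4\,\eta\,A_{Y'}(P).
\end{align*}
Therefore, for each fixed integer $k>0$, the generalized pair $(Y',0,k\Pb_\eta)$ is gklt once $\eta$ is small enough.

\smallskip
\noindent\textit{Step 3. We pass to the limit.}

Let $d=\dim Y$ and let $H'$ be very ample on $Y'$. By the bound on the length of extremal rays \cite[Theorem 1.3]{HL21}, the divisor $K_{Y'}+k\Pb_{\eta,Y'}+2dH'$ is nef. Intersect it with a class $z\in\NE(Y')$ such that $L\cdot z=0$. The term $m_\eta L$ in \eqref{eq: trace} does not contribute, so letting $\eta\to0$ gives
$$k\,\Nn^Y_{Y'}\cdot z+(K_{Y'}+2dH')\cdot z\geq0.$$
As $k$ is arbitrary, $\Nn^Y_{Y'}\cdot z\geq0$.

\smallskip
\noindent\textit{Case (b).} By the negativity lemma, $p^*(\Delta+\Nn_X)=\Nn_W+E$ with $E\geq p^*\Delta\geq0$. The left side equals $-p^*K_X\sim_{\Qq,Y}0$, and $\Nn_W$ is nef over $Y$. Restricting to a general fiber shows that $E$ is vertical. So $\Nn_W\sim_{\Qq,Y}-E$ is vertical and nef over $Y$.

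After replacing $Y'$ by a higher model, flattening gives a normal birational model $W'$ of $W$ with an equidimensional contraction $g':W'\to Y'$. A vertical $g'$-nef divisor is then a pullback, by Zariski's lemma. Hence $\Nn\sim_\Qq\overline{g'^*N'}$ for a divisor $N'$ on $Y'$. This $N'$ is $L$-nef because its pullback is.

Let $X'$ be the normalization of the main component of $X\times_YY'$, and let $\Delta'$ be the crepant boundary on it. Then $\Nn$ descends to $X'$. The usual sub-pair $(X',\Delta')$ has log discrepancy function $A$, and $K_{X'}+\Delta'$ is $\Qq$-linearly equivalent to the pullback of $-N'$. By \eqref{eq: cbf} its moduli $\bb$-divisor is $\Nn^Y-\overline{N'}$. This is nef by Theorem \ref{thm: cbf} with $U$ a point. So $\Nn^Y$ is $L$-nef.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{thm: extension}
Let $(X,\Delta,\Nn)$ be an $L$-pair. If $L$ is numerically abundant on $X$ and EWM on $\Ngklt(X,\Delta,\Nn)$, then $L$ is EWM.
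\end{thm}
\begin{proof}
We argue by induction on $\dim X$. By Lemma \ref{lem: functorial} we may pass to a $\Qq$-factorial gdlt modification. By Lemma \ref{lem: abundant} we may then assume that $L$ is abundant and Cartier. Put $S=\lf\Delta\rf$.

In each case below we apply Lemma \ref{lem: mmp} to get $X\dashrightarrow X'\xrightarrow{g}Y$. By Lemma \ref{lem: transfer}, $(X',\Delta',\Nn)$ is an $L$-pair on whose non-gklt locus $L$ is EWM. By Lemma \ref{lem: functorial}, applied on a common resolution of $X$ and $X'$, it suffices to prove that $L$ is EWM on $Y$.

\smallskip
\noindent\textit{Case 1. $L$ is big.}

The pair $(X,\Delta-\frac12S,\Nn)$ is gklt. Let $p:W\to X$ be a log resolution to which $\Nn$ descends, and write $p^*L\sim_\Qq H+E$ with $H$ ample and $E\geq0$. With $\Delta_W$ as before, choose a rational $\eta>0$ such that $(W,\Delta_W-\frac12p^*S+\eta E)$ is sub-klt.

For $m\gg0$ the divisor $\Nn_W+\eta H+mp^*L$ is ample. Add a general member of its $\Qq$-linear system to this sub-boundary and push forward. We get a klt pair $(X,\Gamma)$ with
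$$K_X+\Gamma\sim_\Qq bL-\tfrac12S,\qquad b=m+\eta.$$

Apply Lemma \ref{lem: mmp}(b). Then $g$ is birational, $(Y,\Gamma_Y)$ is klt, and $K_Y+\Gamma_Y\sim_\Qq bL-\frac12S_Y$. Here the pushforward $S_Y$ of $S$ is reduced and $\Qq$-Cartier, and $b'L-S_Y$ is ample for $b'\gg0$.

Every step of the program is $L$-trivial, hence negative for $K_X+\Delta-\frac12S+\Nn_X\sim_\Qq-\frac12S$. Also $g$ is crepant for this divisor. So $(Y,\Delta_Y-\frac12S_Y,\Nn)$ is gklt, which gives $\Ngklt(Y,\Delta_Y,\Nn)=S_Y$. By Lemma \ref{lem: transfer}, $L|_{S_Y}$ is EWM. By Proposition \ref{prop: blow down}, $L$ is EWM on $Y$.

\smallskip
\noindent\textit{Case 2. $L$ is not big.}

We first check that Lemma \ref{lem: mmp} applies with $\Gamma=0$ and gives $\dim Y<\dim X$. This is clear if no $K_X+aL$ is pseudo-effective.

Otherwise write $\mu^*L\sim_\Qq h^*D$ with $h:\tilde X\to T$ as in Section 2.1. Let $F\subset X$ be a very general fiber of the almost holomorphic map $X\dashrightarrow T$. Then $F$ is klt and $K_F\equiv(K_X+aL)|_F$ is pseudo-effective. So is $-K_F\equiv(\Delta+\Nn_X)|_F$, because $\Nn$ is nef on a resolution of $F$. Hence $K_F\equiv0$, and $K_F\sim_\Qq0$ by \cite[Corollary V.4.9]{Nak04}.

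It follows that $\mu^*K_X$ is $\Qq$-linearly equivalent to an $h$-vertical divisor. Such a divisor lies between $-h^*G$ and $h^*G$ for some Cartier divisor $G\geq0$ on $T$. Since $aD\pm G$ is big for $a\gg0$, we obtain
$$\kappa(K_X+aL)=\kappa_\sigma(K_X+aL)=\dim T<\dim X,$$
as required.

If a glc center of $(X',\Delta',\Nn)$ dominates $Y$, then $L$ is EWM on $Y$ by Lemma \ref{lem: functorial}(3). Otherwise $(Y,B_Y,\Nn^Y)$ is an $L$-pair by Proposition \ref{prop: base}. On $Y$ the divisor $L$ is abundant, and it is EWM on the non-gklt locus by Lemma \ref{lem: transfer}. So $L$ is EWM on $Y$ by induction.
\end{proof}

\section{Gluing contractions along glc centers}

We use Koll\'ar's theorem \cite[Theorem 9.21]{Kol13}. It says that a finite, set theoretic, stratified equivalence relation on a stratified algebraic space satisfying (HN) and (HSN) has a geometric quotient. The quotient map is finite, and its fibers are the equivalence classes.

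\begin{prop}\label{prop: glue}
Let $(X,\Delta,\Nn)$ be a gdlt $L$-pair, and let $W_1,\dots,W_r$ be the components of $S=\lf\Delta\rf$. If every $L|_{W_i}$ is EWM and the $L$-classes of $S$ are bounded, then $L|_S$ is EWM.
\end{prop}
\begin{proof}
Every glc center $V$ lies in some $W_i$, so it has an $L$-contraction $f_V:V\to Z_V$. \'Etale locally on $Z_V$ this is a gdlt crepant log structure. We stratify $Z_V$ by the images of the glc centers contained in $V$. Conditions (HN) and (HSN) are \'etale local, so they hold by Theorem \ref{thm: strata}(2).

If $V'\subset V$ is another center, then $Z_{V'}\to Z_V$ is the finite part of the Stein factorization of $f_V|_{V'}$. By Theorem \ref{thm: strata}(3), the minimal centers through a point of $Z_{V'}$ and through its image have the same dimension. So this map is stratified.

Put $\tilde Z=\coprod Z_{W_i}$. Let $R_1\subset\tilde Z\times\tilde Z$ be the union of the images of the maps
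$$Z_V\to Z_{W_i}\times Z_{W_j},$$
where $V$ runs through the components of $W_i\cap W_j$ and $i=j$ is allowed. Let $R_k$ be the $k$-fold composite of the relation $R_1$. Each $R_k$ is closed and finite over both factors, and it relates only points of the same stratum $S_d\tilde Z$.

The part of $R_1$ over $S_d\tilde Z$ has pure dimension $d$. Since $S_d\tilde Z$ is normal, the two projections of this part are universally open. By induction on $k$, the part of $R_k$ over $S_d\tilde Z$ also has pure dimension $d$. So each of its irreducible components maps onto a component of $S_d\tilde Z$.

The union $R=\bigcup_kR_k$ is an equivalence relation. Two points related by $R_1$ have fibers that meet in $S$. So the $R$-class of $f_{W_i}(x)$ lies in $\bigcup_jf_{W_j}(\overline C\cap W_j)$, where $C$ is the $L$-class of $x$ in $S$. As $L$ is numerically trivial on $\overline C$, every $R$-class is finite.

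Now fix a component of $S_d\tilde Z$ and consider the countably many components of the $R_k$ that map onto it. Over a very general point they give pairwise distinct points of one $R$-class. Hence there are only finitely many of them, and $R=R_k$ for some $k$.

Thus $R$ is a finite stratified equivalence relation, and the geometric quotient $\tilde Z\to Z$ exists. The space $Z$ is proper since $\tilde Z$ is. The map $\coprod W_i\to Z$ is constant on the fibers of $\coprod W_i\to S$, and $S$ is semi-normal. By Lemma \ref{lem: functorial}(2) it induces a morphism $S\to Z$. As $\tilde Z\to Z$ is finite, this morphism shows that $L|_S$ is EWM.
\end{proof}

\begin{thm}\label{thm: L-pair}
Let $(X,\Delta,\Nn)$ be an $L$-pair that satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm: main}. Then $L$ is EWM.
\end{thm}
\begin{proof}
We argue by induction on $\dim X$. Every glc center of a gdlt modification maps onto a glc center of $X$. So by Lemma \ref{lem: functorial} we may assume that $(X,\Delta,\Nn)$ is gdlt.

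Each component $W_i$ of $\lf\Delta\rf$ is then an $L$-pair whose glc centers are glc centers of $X$. It satisfies (i) and (ii), so $L|_{W_i}$ is EWM by induction. By Proposition \ref{prop: glue}, $L$ is EWM on $\lf\Delta\rf$. By Theorem \ref{thm: extension}, $L$ is EWM.
\end{proof}

In the remaining proofs $\Nn$ is defined by \eqref{eq: N}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The conditions are sufficient by Theorem \ref{thm: L-pair}. Conversely, let $f$ be the $L$-contraction. Then $L$ is numerically trivial on its fibers. The fibers of $f|_V$ have dimension at least $\dim V-\nu(L|_V)$, which gives (i). Every $L$-class lies in a fiber, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: keel}]
This follows from Theorem \ref{thm: extension} and Lemma \ref{lem: functorial}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: klt}]
We prove the statement for gklt $L$-pairs by induction on the dimension, following the proof of Theorem \ref{thm: extension}. Since $L$ is already abundant, it does not have to be changed in its numerical class. It suffices to show that $L$ is semi-ample on $Y$. In Case 1 we have $S=0$, so $L$ is ample on $Y$. In Case 2, $(Y,B_Y,\Nn^Y)$ is a gklt $L$-pair of smaller dimension on which $L$ is abundant, so the induction hypothesis applies.
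\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: no link}]
By Theorem \ref{thm: main} we have to verify (ii). We add the glc centers one at a time, in order of dimension. Let $B$ be the union of those already added, assume that its $L$-classes are bounded, and let $V$ be the next center. By Theorem \ref{thm: strata}(1), $V\cap B$ is the union of the centers properly contained in $V$, and the normalization $V^n\to V$ is bijective over $V\setminus B$.

On a gdlt modification of $X$, choose a glc center $E$ that is minimal among those mapping onto $V$. Then $E$ is an $L$-pair whose non-gklt locus $\partial E$ maps into $V\cap B$. It satisfies (i) and (ii) by Lemma \ref{lem: functorial}(1). By Theorem \ref{thm: L-pair} and Lemma \ref{lem: functorial}(3), there are $L$-contractions $E\to Z_E$ and $V^n\to Z_V$.

Let $\Phi$ be a fiber of $V^n\to Z_V$, and let $\bar\Phi\subset V$ be its image. We claim that $\bar\Phi\cap B$ is connected or empty.

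Let $E\to E_0\to V^n$ be the Stein factorization. A connected component $\Psi$ of the preimage of $\Phi$ in $E$ is a fiber of $E\to Z_E$. It maps onto $\Phi$, because the finite map $E_0\to V^n$ is universally open. By Theorem \ref{thm: strata}(3), every fiber of $E\to E_0$ that lies over $B$ meets $\partial E$. Hence $\Psi\cap\partial E$ maps onto $\bar\Phi\cap B$.

Suppose that $\Psi\cap\partial E$ is disconnected. By Theorem \ref{thm: connected}, $E$ is covered by $L$-trivial rational curves $C$ that meet $\partial E$ and on which $\Nn$ has degree zero. A general such $C$ has points over $B$ and over $V\setminus B$, so it is not contracted in $V$. Both $\Mm$ and $-(K_X+\Delta+\Mm_X)$ have non-negative degree on $C$, and by \eqref{eq: N} these degrees add up to zero. So $V$ is covered by rational curves on which $L$ and $K_X+\Delta+\Mm_X$ are trivial. This contradicts our assumption and proves the claim.

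An irreducible $L$-trivial curve in $B\cup V$ lies in $B$ or in some $\bar\Phi$. The images of two different fibers $\Phi$ can meet only inside $B$. By the claim, an $L$-class of $B\cup V$ is therefore of one of two kinds:
\begin{itemize}
\item a set $\bar\Phi$ disjoint from $B$, or
\item the union of an $L$-class $C_0$ of $B$ with all the sets $\bar\Phi$ that meet $C_0$.
\end{itemize}
In the second case only finitely many $\bar\Phi$ occur. Indeed, $L$ is numerically trivial on the preimage of $\overline{C_0}\cap V$ in $V^n$, so this preimage has finite image in $Z_V$. Thus the $L$-classes of $B\cup V$ are bounded, which completes the induction.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Art70]{Art70} M. Artin, \textit{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[BCE+02]{BCE02} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg, and L. Wotzlaw, \textit{A reduction map for nef line bundles}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

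\bibitem[Bir20]{Bir20} C. Birkar, \textit{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[Cha22]{Cha22} P. Chaudhuri, \textit{Semiampleness for generalized pairs}, arXiv:2209.01452.

\bibitem[DH20]{DH20} O. Das and C. D. Hacon, \textit{The log minimal model program for K\"ahler $3$-folds}, arXiv preprint, 2020.

\bibitem[Fil20]{Fil20} S. Filipazzi, \textit{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020), 1187--1221.

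\bibitem[FS20]{FS20} S. Filipazzi and R. Svaldi, \textit{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \textit{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[FL17]{FL17} M. Fulger and B. Lehmann, \textit{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem[GL13]{GL13} Y. Gongyo and B. Lehmann, \textit{Reduction maps and minimal model theory}, Compos. Math. \textbf{149} (2013), 295--308.

\bibitem[HL21]{HL21} C. D. Hacon and J. Liu, \textit{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023).

\bibitem[HX16]{HX16} C. D. Hacon and C. Xu, \textit{On finiteness of B-representations and semi-log canonical abundance}, Adv. Stud. Pure Math. \textbf{70} (2016).

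\bibitem[HL22]{HL22} J. Han and Z. Li, \textit{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022), 707--741.

\bibitem[JLX22]{JLX22} J. Jiao, J. Liu, and L. Xie, \textit{On generalized lc pairs with $\bb$-log abundant nef part}, arXiv preprint, 2022.

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \textit{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. \textbf{79} (1985), 567--588.

\bibitem[Kee99]{Kee99} S. Keel, \textit{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[LP20]{LP20} V. Lazi\'c and T. Peternell, \textit{On generalised abundance, I}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 353--389.

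\bibitem[LX22]{LX22} J. Liu and L. Xie, \textit{Semi-ampleness of generalized pairs}, arXiv preprint, 2022 (numbering as quoted in \cite{Xie22}); published version in Adv. Math. \textbf{427} (2023).

\bibitem[Nak04]{Nak04} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \textit{Numerical semiampleness of nef adjoint divisors}, preprint, 2026, github.com/openai/math.

\bibitem[Xie22]{Xie22} L. Xie, \textit{Contraction theorem for generalized pairs}, arXiv preprint, November 2022.

\end{thebibliography}

\end{document}
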